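\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath, enumerate}
\usepackage[parfill]{parskip}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Bbig}{B^{1/3}_{3,\infty}}
\newcommand{\Blit}{b^{1/3}_{3,\infty}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Cartan's equations and the Theorema Egregium\\ down to the sharp exponent $\frac13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

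\begin{document}

\maketitle
\begin{abstract}
Newell and Nguyen proved Cartan's structural equations for orthonormal coframes of class $C^0\cap H^{1/2}$ on a smooth surface. We lower the order of differentiability to $\frac13$ and find the exact range of validity. With products defined by mollification, and for $0<s<1$ and $p<\infty$, the equations hold for all continuous $W^{s,p}$ coframes if and only if $s\geq\frac13$ and $sp\geq1$. Without continuity, they hold if and only if $s\geq\frac13$ and $sp\geq2$. For a $C^{0,1/3}$ coframe the curvature $d\omega$ can be any smooth $2$-form on a disc. We also show that the curvature form of an immersed surface extends continuously to $C^1\cap W^{4/3,3}$, that it equals $K_g\,dvol_g$ for isometric immersions in this class, and that the class is optimal.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The curvature of a surface can be computed from a moving frame, by Cartan's equations, or from an immersion, by Gauss's equation. In this paper we determine how much Sobolev regularity these computations need.

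We first recall the smooth theory. Let $(\Sigma,g)$ be a smooth oriented Riemannian surface. By a \emph{coframe} we always mean a positively oriented $g$-orthonormal coframe $\{\eta^i\}_{i=1}^2$ on an open set $U\subset\Sigma$. Its dual frame is denoted by $\{e_i\}_{i=1}^2$. For a smooth coframe, the $1$-form
\begin{equation}\label{eq:omega}
\omega=\iota_{e_2}d\eta^1-\iota_{e_1}d\eta^2
\end{equation}
is the only solution of the first structural equations
\begin{equation}\label{eq:cartan1}
d\eta^1=\eta^2\wedge\omega,\qquad d\eta^2=-\eta^1\wedge\omega,
\end{equation}
and it satisfies the second structural equation
\begin{equation}\label{eq:cartan2}
d\omega=K_g\,dvol_g.
\end{equation}
Suppose next that $u=(\Psi,u^3)$ is an isometric embedding of $U$ into $\R^3$, where $\Psi:U\to U'\subset\R^2$ is a diffeomorphism with inverse $\Phi$. The image is the graph of $f:=u^3\circ\Phi$, and the Theorema Egregium states that
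\begin{equation}\label{eq:gauss}
(1+|Df|^2)^{-\frac32}\det D^2f=K_g(\Phi)(1+|Df|^2)^{\frac12}.
\end{equation}

Newell -- Nguyen \cite{NN} asked whether such equations persist for less regular frames and embeddings. They proved \eqref{eq:cartan1} and \eqref{eq:cartan2}, with uniqueness of $\omega$ in $H^{-1/2}$, for coframes in $C^0\cap H^{1/2}$ \cite[Theorem 1.1]{NN}. They deduced \eqref{eq:gauss}, with the left side read as a distributional Jacobian, for $u\in C^1\cap H^{3/2}$ \cite[Corollary 1.2]{NN}. Half a derivative is what is needed to define the products in \eqref{eq:omega} and \eqref{eq:cartan1} by duality. We show that the products continue to exist, and the equations to hold, down to one third of a derivative and no further.

All function spaces below are local unless a norm is displayed. A \emph{mollifier} is an even function $0\le\rho\in C_c^\infty(B_1)$ with integral one, and $S_\epsilon:=S*\rho_\epsilon$, where $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$. For a locally bounded function $a$ and a distribution $S$ in a chart, we set
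\begin{equation}\label{eq:product}
aS:=\lim_{\epsilon\searrow0}aS_\epsilon\quad\text{in }\mathcal D',
\end{equation}
provided that the limit exists and is the same for all mollifiers (see \cite{Ober} for products of this kind). Wedge and interior products are defined coefficientwise. A product exists on $U$ if it exists in every chart and the results agree on overlaps. Definition \eqref{eq:product} involves only the two factors. It gives the product used in \cite{NN} when $a\in C^0\cap H^{1/2}$ and $S\in H^{-1/2}$.

\begin{definition}\label{def:conn}
Given a measurable coframe, let $\mathcal A$ be the algebra generated by the smooth functions and the functions $\eta^i(X)$, where $X$ is a smooth vector field. A distributional $1$-form $\omega$ is a \emph{connection form} of the coframe if, for every $a\in\mathcal A$, the following products exist and satisfy
\begin{equation}\label{eq:cartan1a}
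a\,d\eta^1=(a\eta^2)\wedge\omega,\qquad a\,d\eta^2=-(a\eta^1)\wedge\omega.
\end{equation}
\end{definition}

Thus \eqref{eq:cartan1} holds in distributions, and it may also be tested against the coframe. In the setting of \cite{NN} the second property follows from the first by density, and it is what gives uniqueness there. Below the exponent $\frac12$ it has to be imposed, as Appendix \ref{sec:riesz} shows.

Our main result is the following. The space $\Blit$ consists of the functions whose increments at distance $\epsilon$ are $o(\epsilon^{1/3})$ in $L^3$, and $\Bbig$ is defined with $O(\epsilon^{1/3})$; see \S\ref{sec:spaces}.

\begin{theorem}\label{thm:cartan}
Let $\{\eta^i\}$ be a coframe of class $W^{1/3,3}$. More generally, let it be of class $\Blit\cap VMO$, or of class $\Blit\cap W^{1/r,r}$ for some $1\le r<\infty$.
\begin{enumerate}[(i)]
\item The products in \eqref{eq:omega} exist, and $\omega$ is the unique connection form of the coframe.
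\item If the coframe is in $VMO$, then \eqref{eq:cartan2} holds in distributions. If it is in $C^0\cap W^{s,p}$ with $0<s<1$, then moreover $\omega\in W^{s-1,p}$.
\item In general, on each coordinate disc $B\subset\subset U$ there are points $P_k,N_k\in\overline B$ with $\sum_k|P_k-N_k|<\infty$ and
\[
d\omega=K_g\,dvol_g+2\pi\sum_k(\delta_{P_k}-\delta_{N_k})\quad\text{in }\mathcal D'(B).
\]
\end{enumerate}
\end{theorem}

Since $L^\infty\cap H^{1/2}\subset W^{1/3,3}$, this contains \cite[Theorem 1.1]{NN}. Both structural equations now hold, for example, for coframes in $C^{0,\alpha}$ with $\alpha>\frac13$, or in $C^0\cap BV$. In the slightly larger space $\Bbig$ there is a defect, which we compute exactly.

\begin{theorem}\label{thm:defect}
Let $B$ be a disc compactly contained in a chart, and take products in this chart.
\begin{enumerate}[(i)]
\item If a coframe on $B$ is of class $C^0\cap\Bbig$ and the limit \eqref{eq:omega} exists, then there is a $1$-form $\tau$, with measure coefficients and given by \eqref{eq:tau}, such that
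\[
d\eta^1=\eta^2\wedge(\omega+\tfrac14\tau),\qquad d\eta^2=-\eta^1\wedge(\omega+\tfrac14\tau),\qquad d\omega=K_g\,dvol_g-\tfrac16d\tau.
\]
In particular, $\omega$ solves \eqref{eq:cartan1} if and only if $\tau=0$, and then \eqref{eq:cartan2} holds.
\item For every $k\in C^\infty(\overline B)$ there is a $C^{0,1/3}$ coframe on $B$ for which the limit \eqref{eq:omega} exists and $d\omega=k\,dvol_g$.
\item There is a continuous coframe on $B$, lying in $W^{s,p}$ whenever $sp<1$, for which the limit \eqref{eq:omega} exists and satisfies neither \eqref{eq:cartan1} nor \eqref{eq:cartan2}.
\end{enumerate}
\end{theorem}

This answers the question of \cite{NN} about frames on the whole fractional Sobolev scale. We write $W^{s,\infty}=C^{0,s}$. We say that a coframe \emph{obeys Cartan's equations} if \eqref{eq:omega} exists, is its unique connection form, and satisfies \eqref{eq:cartan2}.

\begin{corollary}\label{cor:range}
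Let $0<s<1$ and $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item All $C^0\cap W^{s,p}$ coframes on open subsets of $\Sigma$ obey Cartan's equations if and only if
\begin{equation}\label{eq:range}
s\geq\tfrac13,\qquad sp\geq1,\qquad (s,p)\neq(\tfrac13,\infty).
\end{equation}
\item All $W^{s,p}$ coframes do so if and only if \eqref{eq:range} holds and $sp\geq2$.
\end{enumerate}
\end{corollary}

We turn to Gauss's equation. Here no particular regularisation has to be chosen, and the codimension is arbitrary. Let $U\subset\R^2$ be open. For a smooth immersion $u:U\to\R^N$ with induced metric $u^*e$, put
\[
\cK_u[\psi]:=\int_U\psi(x,u(x))\,K_{u^*e}\,dvol_{u^*e},\qquad\psi\in C_c^\infty(U\times\R^N).
\]

\begin{theorem}\label{thm:gauss}
For each $\psi$, the map $u\mapsto\cK_u[\psi]$ has a unique continuous extension to the immersions of class $C^1\cap W^{4/3,3}$. If such an immersion is isometric for a smooth metric $g$, then
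\[
\cK_u[\psi]=\int_U\psi(x,u(x))\,K_g\,dvol_g.
\]
In particular, $K_{u_n^*e}\,dvol_{u_n^*e}\to K_g\,dvol_g$ in $\mathcal D'(U)$ for all smooth immersions $u_n$ converging to $u$ in $C^1\cap W^{4/3,3}$.
\end{theorem}

For graphs this extends \cite[Corollary 1.2]{NN} from $H^{3/2}$ to $W^{4/3,3}$. Following that paper, let $F(z):=\big((1+|z|^2)^{-1/2}(1+z_2^2)^{-1}z_1,\,z_2\big)$, so that $\det DF(z)=(1+|z|^2)^{-3/2}$.

\begin{corollary}\label{cor:graph}
Let $u=(\Psi,u^3)\in C^1\cap W^{4/3,3}$ be an isometric embedding of a smooth metric $g$, with graphical representation $f$ as above. Then $f\in C^1\cap W^{4/3,3}$, and for all smooth $f_n\to f$ in this space,
\begin{equation}\label{eq:graphlimit}
(1+|Df_n|^2)^{-\frac32}\det D^2f_n\to K_g(\Phi)(1+|Df|^2)^{\frac12}\quad\text{in }\mathcal D'(U').
\end{equation}
Moreover, for $w:=F(Df)$ the Jacobian $\Det Dw:=\lim_{\epsilon\searrow0}\det Dw_\epsilon$ exists and equals the right side of \eqref{eq:graphlimit}.
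\end{corollary}

The space cannot be enlarged within the Sobolev scale, even when the surface is a plane.

\begin{theorem}\label{thm:gauss_sharp}
Let $0<s<1$ and $1\le p\le\infty$. The convergence statements in Theorem \ref{thm:gauss} and in \eqref{eq:graphlimit} hold with $W^{1+s,p}$ in place of $W^{4/3,3}$ if and only if
\begin{equation}\label{eq:range2}
p\le3\text{ and }sp\geq1,\qquad\text{or}\qquad p>3\text{ and }s>\tfrac13.
\end{equation}
In fact, for every $k\in C^\infty(\overline{B_1})$ there are smooth $f_n$ converging to the function $x_1$ in $C^{1,1/3}(B_1)$ such that $(1+|Df_n|^2)^{-3/2}\det D^2f_n\to k$ in $\mathcal D'(B_1)$.
\end{theorem}

Multiplying \eqref{eq:gauss} by the rough function $(1+|Df|^2)^{3/2}$ is a separate step. It is carried out in \cite[Theorem 1.3]{NN} for $u$ in $C^1\cap W^{5/3,3}$ or $c^{1,1/2}\cap BV^2$, and it is the step that leads to rigidity; see also \cite{CDS,LPS,Pakzad}. We do not improve that step, and we claim no new rigidity theorem.

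Let us compare with earlier work. To our knowledge, the results of \cite{NN} are the best available for \eqref{eq:cartan1}--\eqref{eq:gauss}. Cao -- Hirsch -- Inauen \cite{CHI} treat the related Darboux equation in $C^{1,\alpha}$ with $\alpha>\frac12$. Theorems \ref{thm:gauss} and \ref{thm:gauss_sharp} are counterparts of the optimal continuity theorems of Brezis -- Nguyen \cite{BN} for the Jacobian and of Baer -- Jerison \cite{BJ} for the Hessian determinant. We borrow from these papers the use of an extra variable and of lacunary sums.

A coframe is locally a circle-valued map $q$. A substitute for the differential of the phase of $q$ is known whenever $sp\geq1$, and its exterior derivative is quantised; see Brezis -- Mironescu \cite{BM}. One could simply declare $\omega$ to be this form plus a smooth one. Our concern is whether it is given by \eqref{eq:omega} and solves \eqref{eq:cartan1}. The closest precedent is in one dimension. Kahane \cite{Kahane} and Brezis \cite{Brezis} showed that a summation formula for the winding number of $q$ holds with one third of a derivative, and Kahane showed that it fails in $C^{0,1/3}$. The same cubic mechanism appears in Onsager's conjecture \cite{CET,CCFS}, in symmetric stochastic integration \cite{ER}, and in the eikonal equation \cite{DI}. Our $\tau$ is an analogue of the defect of Duchon -- Robert \cite{DR}, and our dyadic examples are modelled on that of Eyink \cite{Eyink}.

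We now describe the proofs. An even mollifier turns each product in \eqref{eq:cartan1a} into a trapezoid rule on an arc of the circle. The error in that rule is cubic in the length of the arc, and its leading term is $\tau$. For Theorem \ref{thm:gauss}, the point is that the first variation of $\cK_u[\psi]$ can be written with no derivative on the variation and with at most two factors $D^2u$. Along the family $u_\epsilon$ it is therefore cubic in the increments of $Du$.

The paper is organised as follows. In \S\ref{sec:prelims} we collect facts on function spaces, coframes and lifting. In \S\ref{sec:cartan} we prove Theorem \ref{thm:cartan}, and in \S\ref{sec:defect} we prove Theorem \ref{thm:defect} and Corollary \ref{cor:range}. The results on Gauss's equation are proved in \S\ref{sec:gauss}. Appendix \ref{sec:riesz} contains the example behind Definition \ref{def:conn}.

\section{Preliminaries}\label{sec:prelims}

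Throughout this section we work in a chart.

\subsection{Spaces of functions}\label{sec:spaces}

Let $V$ be a relatively compact open subset of the chart. We write $\delta v:=v(y)-v(x)$, and $\iint_\epsilon$ for the integral over $\{x\in V,\ |x-y|<\epsilon\}$. Set
\[
M_\epsilon(v):=\Big(\epsilon^{-2}\iint_\epsilon|\delta v|^3\Big)^{1/3}.
\]
A function $v\in L^3$ belongs to $\Bbig$ if $M_\epsilon(v)=O(\epsilon^{1/3})$ for every $V$. It belongs to $\Blit$ if $M_\epsilon(v)=o(\epsilon^{1/3})$ for every $V$. Both conditions are preserved by smooth changes of coordinates and by multiplication by smooth functions.

Let $\bar D=(D,\partial_\epsilon)$. The derivatives $\bar D^l\rho_\epsilon$ have integral zero, so
\begin{equation}\label{eq:moll}
\|\bar D^lv_\epsilon\|_{L^3(V)}\le C\epsilon^{-l}M_\epsilon(v),\qquad l=1,2.
\end{equation}

\begin{lemma}\label{lem:embed}
Let $0<s<1$. If \eqref{eq:range} holds, then $L^\infty\cap W^{s,p}\subset\Blit$. If \eqref{eq:range2} holds, then $L^\infty\cap W^{s,p}$ embeds continuously in $W^{1/3,3}$.
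\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate. For $p<\infty$ we have $\iint_\epsilon|\delta v|^p=o(\epsilon^{2+sp})$. If $p\le3$, both claims follow from $|\delta v|^3\le(2\|v\|_{L^\infty})^{3-p}|\delta v|^p$ and $sp\geq1$. If $p>3$, H\"older's inequality gives $M_\epsilon(v)=o(\epsilon^s)$ and $M_\epsilon(v)\le C\epsilon^s[v]_{W^{s,p}}$. The first bound proves the first claim. The second, summed over dyadic $\epsilon$, controls $\iint|\delta v|^3|x-y|^{-3}$ when $s>\frac13$.
\end{proof}

\subsection{Mollifying the derivative of a coframe}

Fix a smooth coframe $\{\hat\eta^i\}$ with connection form $\hat\omega$. Put $\eta:=\eta^1+i\eta^2$ and $\hat\eta:=\hat\eta^1+i\hat\eta^2$. Then $\eta=q\hat\eta$, where $q$ takes values in $\mathbb S^1\subset\mathbb C$ and is as regular as the coframe. The system \eqref{eq:cartan1} becomes $d\eta=i\omega\wedge\eta$. Each element of $\mathcal A$ is a finite sum $\sum_{k\in\mathbb Z}a_kq^k$ with smooth coefficients.

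\begin{lemma}\label{lem:frame}
For every measurable coframe, with errors tending to zero in $L^1_{loc}$,
\begin{align}
(d\eta)_\epsilon&=(dq_\epsilon+iq\hat\omega)\wedge\hat\eta+o(1),\label{eq:deta}\\
\iota_{e_2}(d\eta^1)_\epsilon-\iota_{e_1}(d\eta^2)_\epsilon&=\hat\omega+\Imag(\bar q\,dq_\epsilon)-*\Real(\bar q\,dq_\epsilon)+o(1).\label{eq:omegaeps}
\end{align}
Here $*$ is the Hodge star of $g$.
\end{lemma}

\begin{proof}
For a smooth function $a$,
\[
D(qa)_\epsilon-aDq_\epsilon-qDa_\epsilon=\int\delta q\,\delta a\,D\rho_\epsilon(x-y)\,dy.
\]
The $L^1(V)$ norm of the right side is at most $C\epsilon^{-2}\iint_\epsilon|\delta q|$, which tends to zero. Together with $d\hat\eta=i\hat\omega\wedge\hat\eta$, this gives \eqref{eq:deta}.

Write the main term of \eqref{eq:deta} as $(\alpha+i\gamma)\wedge\eta$, where $\alpha+i\gamma=\bar q\,dq_\epsilon+i\hat\omega$ with $\alpha,\gamma$ real. Then \eqref{eq:omegaeps} follows from the pointwise identity
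\[
\iota_{e_2}(\alpha\wedge\eta^1-\gamma\wedge\eta^2)-\iota_{e_1}(\alpha\wedge\eta^2+\gamma\wedge\eta^1)=\gamma-*\alpha.\qedhere
\]
\end{proof}

\subsection{Lifting and factorisation of $\mathbb S^1$-valued maps}

A continuous $q$ has a continuous lifting $q=e^{i\theta}$ on any disc, and $|\delta\theta|\le\frac\pi2|\delta q|$ for nearby points. So $\theta$ lies in $\Blit$, $\Bbig$ or $W^{s,p}$, $0<s<1$, whenever $q$ does. For discontinuous maps we use a variant of the factorisation theorem of Bourgain -- Brezis, H.-M. Nguyen and Mironescu (see \cite{BM}). The proof follows their method.

\begin{proposition}\label{prop:factor}
Let $q\in\Blit$ be $\mathbb S^1$-valued near a closed disc $\overline B$. Assume that $q\in VMO$, or that $q\in W^{1/r,r}$ for some $1\le r<\infty$. Then $q=e^{i\theta}v$ on $B$, with $\theta\in\Blit$ real and $v\in W^{1,1}(B;\mathbb S^1)$. If $q\in VMO$, then $v$ can be taken smooth.
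\end{proposition}

\begin{proof}
If $r=1$, take $\theta=0$. Otherwise let $Z_t:=\{x\in B:|q_t(x)|\le\frac12\}$, where $q_t=q*\rho_t$. For small $t_0$ we have
\begin{equation}\label{eq:bad}
\int_0^{t_0}t^{-2}|Z_t|\,dt<\infty.
\end{equation}
Indeed, in the $VMO$ case we may choose $t_0$ so that $Z_t$ is empty for $t\le t_0$. In the other case $|Z_t|\le2^r\|q_t-q\|_{L^r(B)}^r\le Ct^{-2}\iint_t|\delta q|^r$, so the integral is at most $C\iint_{t_0}|\delta q|^r|x-y|^{-3}$.

Choose a smooth $\Pi:\mathbb C\to\mathbb C$ with $\Pi(z)=z/|z|$ for $|z|\geq\frac12$. Define
\[
P(\cdot,t):=\Pi(q_t),\qquad\theta^t:=-\int_t^{t_0}\Imag(\bar P\,\partial_tP)\,dt'.
\]
By \eqref{eq:moll} and the bound $|\bar Dq_t|\le C/t$, we have $\|\partial_t\theta^t\|_{L^3}=o(t^{-2/3})$ and $\|D\partial_t\theta^t\|_{L^3}=o(t^{-5/3})$ on $B$. Hence $\theta^t$ has a limit $\theta$ as $t\searrow0$, and
\[
\|\theta-\theta^t\|_{L^3}+t\|D\theta^t\|_{L^3}=o(t^{1/3}).
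\]
Taking $t=\epsilon$ shows that $\theta\in\Blit$.

Next let $\beta^t:=\Imag(\bar P\,dP)-d\theta^t$, where $d$ acts in $x$. Then $\partial_t\beta^t=2\Imag(\partial_t\bar P\,dP)$. This is bounded by $Ct^{-2}$. It vanishes outside $Z_t$, because there all derivatives of $P$ are tangent to the circle. By \eqref{eq:bad}, $\beta^t$ converges in $L^1(B)$ to some $\beta$. The functions $v^t:=Pe^{-i\theta^t}$ are uniformly bounded and converge in $L^1$ to $v:=qe^{-i\theta}$. Moreover
\[
dv^t-iv^t\beta^t=e^{-i\theta^t}\big(dP-iP\Imag(\bar P\,dP)\big).
\]
The right side vanishes outside $Z_t$ and is bounded by $C/t$. By \eqref{eq:bad} it tends to zero in $L^1$ along a sequence. Thus $dv=iv\beta\in L^1(B)$. In the $VMO$ case $\partial_tv^t=0$, so $v=v^{t_0}$ is smooth.
\end{proof}

We also use the following theorem of Brezis -- Mironescu -- Ponce \cite{BMP}; see also \cite{BM}.

\begin{proposition}\label{prop:BMP}
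If $v\in W^{1,1}(B;\mathbb S^1)$, then $d\Imag(\bar v\,dv)=2\pi\sum_k(\delta_{P_k}-\delta_{N_k})$ in $\mathcal D'(B)$, for some $P_k,N_k\in\overline B$ with $\sum_k|P_k-N_k|<\infty$.
\end{proposition}

\section{Cartan's equations: Proof of Theorem \ref{thm:cartan}}\label{sec:cartan}

Suppose that $q=e^{i\theta}v$ on a disc $B$, with $v\in W^{1,1}(B;\mathbb S^1)$. Let $\beta:=\Imag(\bar v\,dv)$ and define the distributional $1$-forms
\[
J_0:=d\theta+\beta,\qquad J_l:=\frac1{il}\,d(q^l)\quad(l\in\mathbb Z\setminus\{0\}).
\]
In the smooth case $J_l=q^lJ_0$. The next lemma extends this chain rule. For use in \S\ref{sec:defect}, it also gives the error at the endpoint in terms of
\begin{equation}\label{eq:tau}
\tau^\epsilon(x):=\int(\theta(y)-\theta(x))^3\,d\rho_\epsilon(x-y)\,dy,\qquad\tau:=\lim_{\epsilon\searrow0}\tau^\epsilon.
\end{equation}
If $\theta\in\Bbig$, the $1$-forms $\tau^\epsilon$ are bounded in $L^1_{loc}$.

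\begin{lemma}\label{lem:chain}
Let $k,l\in\mathbb Z$.
\begin{enumerate}[(i)]
\item If $\theta\in\Blit$, then $q^k(J_l)_\epsilon\to J_{k+l}$ in $\mathcal D'(B)$.
\item If $v=1$, $\theta\in C^0\cap\Bbig$, and $\tau^\epsilon\rightharpoonup\tau$ as measures along a sequence, then along this sequence
\[
q^k(J_l)_\epsilon\to J_{k+l}+\frac{k(l-k)}{12}\,q^{k+l}\tau\quad\text{in }\mathcal D'(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1.} We express $(J_l)_\epsilon$ through increments of the angle. Let
\[
I(x,y):=\int_0^1\beta(x+t(y-x))\cdot(y-x)\,dt,\qquad\Theta:=\delta\theta+I.
\]
Then $\Theta(y,x)=-\Theta(x,y)$. Since $v$ is absolutely continuous on almost every line, $q(y)=q(x)e^{i\Theta}$ for almost every $(x,y)$. Put
\[
q_*:=q(x)e^{i\Theta/2},\qquad\sigma_0(t):=t,\qquad\sigma_l(t):=\tfrac2l\sin\tfrac{lt}2\quad(l\neq0).
\]
The function $q_*$ is symmetric in $(x,y)$, and
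\begin{equation}\label{eq:mid}
\tfrac12\big(q^k(x)+q^k(y)\big)=q_*^k\cos\tfrac{k\Theta}2,\qquad\tfrac1{il}\delta(q^l)=q_*^l\sigma_l(\Theta)\quad(l\ne0).
\end{equation}
We claim that
\begin{equation}\label{eq:Jeps}
(J_l)_\epsilon(x)=\int q_*^l\sigma_l(\Theta)\,d\rho_\epsilon(x-y)\,dy+o(1)\quad\text{in }L^1_{loc}.
\end{equation}
For $l\neq0$ this is exact. For $l=0$ it suffices to note that the operators $\beta\mapsto\int I\,d\rho_\epsilon(x-y)\,dy$ are uniformly bounded from $L^1(B)$ to $L^1(V)$, and converge to the identity on smooth forms.

\underline{Step 2.} We symmetrise. Fix $\psi\in C_c^\infty(B)$ and $V\subset\subset B$ containing its support, and write
\[
\Lambda_\epsilon(R):=\iint\tfrac12\big(\psi(x)+\psi(y)\big)R(x,y)\,d\rho_\epsilon(x-y)\,dx\,dy.
\]
Then $|\Lambda_\epsilon(R)|\le C\epsilon^{-3}\iint_\epsilon|R|$. Multiply \eqref{eq:Jeps} by $\psi q^k(x)$ and integrate. Because $\rho$ is even, the integrand in \eqref{eq:Jeps} is symmetric in $(x,y)$. So we may replace $\psi q^k(x)$ by
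\[
\tfrac12\big(\psi q^k(x)+\psi q^k(y)\big)=\tfrac12\big(\psi(x)+\psi(y)\big)q_*^k\cos\tfrac{k\Theta}2+\tfrac14\delta\psi\,\delta(q^k),
\]
where we used \eqref{eq:mid}. The last term contributes at most $C\epsilon^{-2}\iint_\epsilon|\Theta|=o(1)$. Applying this to the pairs $(k,l)$ and $(0,k+l)$ and subtracting, we obtain
\begin{equation}\label{eq:trapezoid}
\int\psi q^k(J_l)_\epsilon\,dx-\int\psi\,(J_{k+l})_\epsilon\,dx=\Lambda_\epsilon\big(q_*^{k+l}E(\Theta)\big)+o(1),
\end{equation}
where
\begin{equation}\label{eq:E}
E(t):=\cos\tfrac{kt}2\,\sigma_l(t)-\sigma_{k+l}(t)=\frac{k(l-k)}{12}t^3+O(t^5).
\end{equation}

\underline{Step 3.} We pass to the limit. We have $|E(t)|\le C\min(|t|,|t|^3)$ for all $t$. Split $\beta=\beta'+\beta''$ with $\beta'$ bounded, and split $I=I'+I''$ accordingly. Then $|E(\Theta)|\le C(|\delta\theta|^3+|I'|^3+|I''|)$, whence
\[
\epsilon^{-3}\iint_\epsilon|E(\Theta)|\le C\big(\epsilon^{-1}M_\epsilon(\theta)^3+\epsilon^2\|\beta'\|_{L^\infty}^3+\|\beta''\|_{L^1}\big).
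\]
As $\|\beta''\|_{L^1}$ can be made arbitrarily small, \eqref{eq:trapezoid} gives (i).

In case (ii), $\epsilon^{-3}\iint_\epsilon|\Theta|^3$ is bounded and $\Theta=\delta\theta$ tends to zero uniformly on the domain of integration. By \eqref{eq:E}, the right side of \eqref{eq:trapezoid} equals $\frac{k(l-k)}{12}\int\psi q^{k+l}\tau^\epsilon\,dx+o(1)$. Since $\psi q^{k+l}$ is continuous, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
On a coordinate disc $B\subset\subset U$, factorise $q$ by Proposition \ref{prop:factor}. Let $a=\sum a_kq^k\in\mathcal A$. Since $dq=iJ_1$, formula \eqref{eq:deta} and Lemma \ref{lem:chain}(i) give
\begin{equation}\label{eq:adeta}
a\,(d\eta)_\epsilon\to i\sum_ka_k\big(J_{k+1}+q^{k+1}\hat\omega\big)\wedge\hat\eta.
\end{equation}
The components of $e_1,e_2$ lie in $\mathcal A$, so the products in \eqref{eq:omega} exist. The lemma also gives $\bar q\,dq_\epsilon\to iJ_0$. Since $J_0$ is real, \eqref{eq:omegaeps} yields
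\begin{equation}\label{eq:omegaJ}
\omega=\hat\omega+J_0=\hat\omega+d\theta+\beta.
\end{equation}
By the lemma with $l=0$, the forms $i\omega_\epsilon\wedge a\eta$ converge to the right side of \eqref{eq:adeta} as well. Taking real and imaginary parts gives \eqref{eq:cartan1a}.

The properties of the factorisation and the forms $J_l$ do not depend on coordinates. Hence the same limits are obtained in every chart and for every mollifier, and $\omega$ is a connection form on $U$.

Let $\omega'$ be another connection form and let $\zeta$ be a smooth $1$-form. The functions $\zeta(e_i)$ belong to $\mathcal A$, and $(\iota_X\Omega)\wedge\zeta=-\zeta(X)\Omega$ for any $2$-form $\Omega$. Therefore \eqref{eq:omega} and \eqref{eq:cartan1a} give
\[
\omega\wedge\zeta=\zeta(e_1)\,d\eta^2-\zeta(e_2)\,d\eta^1=-\big(\zeta(e_1)\eta^1+\zeta(e_2)\eta^2\big)\wedge\omega'=\omega'\wedge\zeta.
\]
So $\omega'=\omega$, which proves (i).

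By \eqref{eq:omegaJ}, $d\omega=K_g\,dvol_g+d\beta$. Part (iii) now follows from Proposition \ref{prop:BMP}. In the $VMO$ case $v$ is smooth, so $d\beta=0$. If the coframe is in $C^0\cap W^{s,p}$, we may take $v=1$ and $\theta\in W^{s,p}$, and then $\omega=\hat\omega+d\theta\in W^{s-1,p}$. This proves (ii).
\end{proof}

\section{The defect: Proof of Theorem \ref{thm:defect} and Corollary \ref{cor:range}}\label{sec:defect}

We first derive the defect formula, and then construct angles $\theta$ for which $\tau\ne0$. We take $B$ to be the unit disc.

\subsection{The defect formula}

\begin{proof}[Proof of Theorem \ref{thm:defect}(i)]
Write $q=e^{i\theta}$ with $\theta\in C^0\cap\Bbig$. Along any sequence with $\tau^\epsilon\rightharpoonup\tau$, Lemma \ref{lem:chain}(ii) with $(k,l)=(-1,1)$ gives $\bar q\,dq_\epsilon\to i(d\theta-\frac16\tau)$. By \eqref{eq:omegaeps} and weak compactness, the limit \eqref{eq:omega} exists if and only if $\tau^\epsilon$ has a limit $\tau$ independent of the mollifier. In that case
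\begin{equation}\label{eq:omegatau}
\omega=\hat\omega+d\theta-\tfrac16\tau,
\end{equation}
which gives the formula for $d\omega$.

The same lemma with $(k,l)=(1,0)$ gives $q\,d\theta=J_1-\frac1{12}q\tau$. Hence $q(\omega+\frac14\tau)=q\hat\omega+J_1$, and so $i(\omega+\frac14\tau)\wedge\eta=d\eta$. Finally, $\eta^i\wedge\tau$ is the usual product of a continuous form and a measure. It vanishes for both $i$ only if $\tau=0$.
\end{proof}

\subsection{Dyadic examples}\label{sec:examples}

Given $\chi\in C_c^\infty(\R^2)$, we consider two families of amplitudes, indexed by $j\geq1$:
\[
\text{(a)}\quad A_j(x):=2^{-j/3}\chi(x),\qquad\qquad\text{(b)}\quad A_j(x):=j^{-2}\chi(j^{-6}2^jx_1,x_2).
\]
In both cases the supports lie in a fixed compact set, and
\begin{equation}\label{eq:Aj}
\|A_j\|_{L^3}\le C2^{-j/3},\qquad\|D^lA_j\|_{L^3}=o(2^{(l-1/3)j})\quad(l=1,2).
\end{equation}
Moreover $2^jA_j^2A_{j+1}\rightharpoonup m$ as measures, where
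\[
\text{(a)}\quad m=2^{-1/3}\chi^3,\qquad\qquad\text{(b)}\quad m=\Big(\int\chi(t,x_2)^2\chi(2t,x_2)\,dt\Big)\delta_0(x_1).
\]

\begin{lemma}\label{lem:dyadic}
For either family, $\theta:=\sum_jA_j\sin(2^jx_1)$ belongs to $C^0\cap\Bbig$, and $\tau^\epsilon\rightharpoonup3m\,dx^1$ for every mollifier.
\end{lemma}

\begin{proof}
The series converges uniformly. Write $\Delta_yv:=v(\cdot+y)-v$. By \eqref{eq:Aj},
\begin{equation}\label{eq:incr}
\|\Delta_y(A_j\sin(2^jx_1))\|_{L^3}\le C2^{-j/3}\min(1,2^j|y|).
\end{equation}
Summing gives $\|\Delta_y\theta\|_{L^3}\le C|y|^{1/3}$. We claim that, for $|z|\le1$ and $\psi\in C_c^\infty$,
\begin{equation}\label{eq:third}
\epsilon^{-1}\int\psi\,(\Delta_{\epsilon z}\theta)^3\,dx\to3z_1\int\psi\,dm.
\end{equation}
Since $\tau^\epsilon=-\epsilon^{-1}\int(\Delta_{\epsilon z}\theta)^3\,d\rho(z)\,dz$, the lemma then follows by dominated convergence.

Fix a large $L$, and let $W:=\{j:2^{-L}\le2^j\epsilon\le2^L\}$ and $h:=\epsilon z_1$. By \eqref{eq:incr}, discarding the terms with $j\notin W$ changes the left side of \eqref{eq:third} by $O(2^{-L/3})$. By \eqref{eq:Aj}, the remaining part of $\Delta_{\epsilon z}\theta$ equals
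\[
\sum_{j\in W}2A_j\sin(2^{j-1}h)\cos\big(2^j(x_1+\tfrac h2)\big)+o(\epsilon^{1/3})\quad\text{in }L^3.
\]
The cube of this sum consists of boundedly many terms, with frequencies $\pm2^j\pm2^k\pm2^l$. A nonzero frequency has size at least $2^{-L}/\epsilon$. After an integration by parts, the corresponding integral is at most $C_L\epsilon\|D(\psi A_jA_kA_l)\|_{L^1}=o(\epsilon)$.

The frequency can vanish only if the indices are a permutation of $(j,j,j+1)$. As $\cos^2t\cos2t$ has mean $\frac14$, the terms of frequency zero add up to
\[
6A_j^2A_{j+1}\sin^2(2^{j-1}h)\sin(2^jh)=3\cdot2^jA_j^2A_{j+1}\Big(\frac{\sin(2^jh)}{2^j}-\frac{\sin(2^{j+1}h)}{2^{j+1}}\Big),
\]
summed over $j$ with $j,j+1\in W$. After integration against $\psi$, we may replace $2^jA_j^2A_{j+1}$ by $m$, with an error $o(\epsilon)$. The brackets then telescope to $\epsilon(z_1+O(2^{-L}))$. Letting $\epsilon\searrow0$ and then $L\to\infty$ proves \eqref{eq:third}.
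\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}(ii) and (iii)]
Let $\eta:=e^{i\theta}\hat\eta$ with $\theta$ as in Lemma \ref{lem:dyadic}. By the proof of part (i), the limit \eqref{eq:omega} exists. By \eqref{eq:omegatau},
\[
d\omega=K_g\,dvol_g+\tfrac12\partial_2m\,dx^1\wedge dx^2.
\]
For (ii), choose a smooth $m>0$ on $\overline B$ with $\frac12\partial_2m=(k-K_g)\sqrt{\det g}$. Use family (a), with $\chi^3=2^{1/3}m$ on $B$. Here \eqref{eq:incr} holds in $L^\infty$, so $\theta\in C^{0,1/3}$.

For (iii), use family (b), with $0\le\chi\in C_c^\infty(B)$ and $\chi(0)>0$. Then $\tau\neq0$ and $\partial_2m\neq0$ in $B$. The $j$th term of $\theta$ has $W^{s,p}$ norm at most $C2^{js}(j^62^{-j})^{1/p}$, which is summable when $sp<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Sufficiency follows from Lemma \ref{lem:embed} and Theorem \ref{thm:cartan}, because $W^{s,p}\subset VMO$ when $sp\geq2$. If \eqref{eq:range} fails, then $W^{s,p}$ contains one of the counterexamples in Theorem \ref{thm:defect}. If $sp<2$, then $W^{s,p}$ contains $q=(x_1+ix_2)/|x|$, which corresponds to the radial frame considered in \cite{NN}. For this map, \eqref{eq:omegaJ} with $\theta=0$ gives $d\omega=K_g\,dvol_g+2\pi\delta_0$.
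\end{proof}

\section{Gauss's equation: Proof of Theorems \ref{thm:gauss} and \ref{thm:gauss_sharp}}\label{sec:gauss}

In \S\ref{sec:variation} we prove Theorem \ref{thm:gauss} from two variation formulas. We pass to graphs in \S\ref{sec:graphs}, and prove optimality in \S\ref{sec:optimal}.

\subsection{Continuity of the curvature form}\label{sec:variation}

For a smooth family of metrics $g_t$ on a surface, with $h=\partial_tg_t$, the classical variation formula for the scalar curvature reads $\partial_t(K\,dvol)=\frac12(\dv\dv h-\Delta\operatorname{tr}h)\,dvol$. Thus, for $\phi\in C_c^\infty(U)$,
\begin{equation}\label{eq:varmetric}
\int\phi\,\partial_t(K\,dvol)=\frac12\int S^{ij}h_{ij}\,dvol,\qquad S:=\nabla^2\phi-(\Delta\phi)g_t.
\end{equation}
Fix $\psi\in C_c^\infty(U\times\R^N)$, supported in $V\times\R^N$ with $V\subset\subset U$.

\begin{lemma}\label{lem:var}
For a smooth family of immersions $u^t$,
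\[
\Big|\frac d{dt}\cK_{u^t}[\psi]\Big|\le C\int_V|\partial_tu^t|\,\big(1+|D^2u^t|^2\big)\,dx.
\]
The constant depends only on $\psi$ and on positive upper and lower bounds for $(u^t)^*e$ on $V$.
\end{lemma}

\begin{proof}
Write $u=u^t$, $\dot u=\partial_tu^t$ and $\phi=\psi(\cdot,u)$. In \eqref{eq:varmetric} we have $h_{ij}=\partial_iu\cdot\partial_j\dot u+\partial_ju\cdot\partial_i\dot u$. The Ricci identity gives $\dv S=K\,d\phi$. Let $\mathrm{II}=\nabla^2u$ be the second fundamental form. Integrating by parts, and adding the term in which $\partial_t$ falls on $\phi$, we find
\[
\frac d{dt}\cK_{u}[\psi]=\int\dot u\cdot\big(K\,D_u\psi-S^{ij}\mathrm{II}_{ij}-K\,Du(\nabla\phi)\big)\,dvol.
\]
Now $|\mathrm{II}|\le C|D^2u|$ and $|S|\le C(1+|D^2u|)$. The classical Gauss equation gives $|K|\le C|D^2u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
\underline{Step 1.} We construct the extension. Let $u\in C^1\cap W^{4/3,3}$ be an immersion and put $M_\epsilon:=M_\epsilon(Du)$. For small $\epsilon$, the maps $u_\epsilon$ are immersions on $V$ with uniform bounds. Since $\rho$ is even,
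\[
\partial_\epsilon u_\epsilon(x)=-\int\big(Du(x-\epsilon z)-Du(x)\big)z\,\rho(z)\,dz.
\]
With \eqref{eq:moll}, this gives $\|\partial_\epsilon u_\epsilon\|_{L^3(V)}+\epsilon\|D^2u_\epsilon\|_{L^3(V)}\le CM_\epsilon$. By Lemma \ref{lem:var}, $|\frac d{d\epsilon}\cK_{u_\epsilon}[\psi]|\le C(1+\epsilon^{-2}M_\epsilon^3)$. Integrating, for $0<\epsilon<r$ and $r$ small,
\begin{equation}\label{eq:tail}
\big|\cK_{u_\epsilon}[\psi]-\cK_{u_r}[\psi]\big|\le C\big(r+T_r(u)\big),\qquad T_r(u):=\iint_r\frac{|\delta Du|^3}{|x-y|^3}.
\end{equation}
As $Du\in W^{1/3,3}$, we have $T_r(u)\to0$ when $r\searrow0$. So $\cK_u[\psi]:=\lim_{\epsilon\searrow0}\cK_{u_\epsilon}[\psi]$ exists. It has its original value if $u$ is smooth.

\underline{Step 2.} We prove continuity. Let $u_n\to u$ in $C^1\cap W^{4/3,3}$. Then \eqref{eq:tail} holds for $u_n$, uniformly for large $n$. For fixed $r$, we have $T_r(u_n)\to T_r(u)$, and $(u_n)_r\to u_r$ smoothly. Hence
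\[
\limsup_{n\to\infty}\big|\cK_{u_n}[\psi]-\cK_u[\psi]\big|\le C\big(r+T_r(u)\big),
\]
and we let $r\searrow0$. The extension is unique by density of smooth maps.

\underline{Step 3.} Suppose now that $u^*e=g$ is smooth, and let $g^\epsilon:=u_\epsilon^*e$. We use the commutator identity of \cite{CET,CDS}:
\[
(g*\rho_\epsilon-g^\epsilon)(x)=\int\big(Du(y)-Du_\epsilon(x)\big)^T\big(Du(y)-Du_\epsilon(x)\big)\rho_\epsilon(x-y)\,dy.
\]
It gives $\|g^\epsilon-g\|_{L^{3/2}(V)}\le C(M_\epsilon^2+\epsilon)$. Apply \eqref{eq:varmetric} to $g_t=g+t(g^\epsilon-g)$ and $\phi=\psi(\cdot,u_\epsilon)$. These metrics are uniformly positive definite, and $|S|\le C(1+|D^2u_\epsilon|)$. Therefore
\[
\Big|\cK_{u_\epsilon}[\psi]-\int\psi(x,u_\epsilon)K_g\,dvol_g\Big|\le C(M_\epsilon^2+\epsilon)(1+\epsilon^{-1}M_\epsilon).
\]
The right side tends to zero, since $M_\epsilon^3=o(\epsilon)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:graph}}\label{sec:graphs}

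Let $\Gamma(z):=(1+|z|^2)^{-3/2}$. For smooth $f$, the curvature form of the graph $x\mapsto(x,f(x))$ acts on $\psi\in C_c^\infty(U')$ by
\[
\mathcal G_f[\psi]:=\int\psi\,\Gamma(Df)\det D^2f\,dx.
\]
By Theorem \ref{thm:gauss}, $\mathcal G_f[\psi]$ extends continuously to $f\in C^1\cap W^{4/3,3}$.

\begin{proof}[Proof of Corollary \ref{cor:graph}]
The statement is local. On a small disc, the maps $\Psi_\epsilon$ are diffeomorphisms for small $\epsilon$, and their inverses $\Phi^\epsilon$ converge to $\Phi$ in $C^1$ on a fixed disc $B'\subset U'$. Over $B'$, the image of $u_\epsilon$ is the graph of $f^\epsilon:=u^3_\epsilon\circ\Phi^\epsilon$, and
\[
Df^\epsilon=\big(Du^3_\epsilon\,(D\Psi_\epsilon)^{-1}\big)\circ\Phi^\epsilon.
\]
The bracket converges in the algebra $C^0\cap W^{1/3,3}$. The operators of composition with $\Phi^\epsilon$ are uniformly bounded on $W^{1/3,3}$ and converge on smooth functions, so they converge strongly. Hence $f\in C^1\cap W^{4/3,3}$, and $f^\epsilon\to f$ in this space.

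Let $\psi\in C_c^\infty(B')$. We change variables, and apply Theorem \ref{thm:gauss} to the test function $\psi(u^1,u^2)$ multiplied by cutoffs. This gives
\[
\mathcal G_f[\psi]=\lim_{\epsilon\searrow0}\mathcal G_{f^\epsilon}[\psi]=\int\psi(\Psi)K_g\,dvol_g=\int\psi\,K_g(\Phi)(1+|Df|^2)^{\frac12}\,dx.
\]
The continuity of $\mathcal G$ now yields \eqref{eq:graphlimit}.

For the last assertion, note that $w^2_\epsilon=\partial_2f_\epsilon$. Taylor's formula about $Df_\epsilon(x)$ gives $\|w^1_\epsilon-F^1(Df_\epsilon)\|_{L^{3/2}(V)}\le CM_\epsilon(Df)^2$. By \eqref{eq:moll}, the forms $(w^1_\epsilon-F^1(Df_\epsilon))\,dw^2_\epsilon$ tend to zero in $L^1_{loc}$. Taking exterior derivatives, $\det Dw_\epsilon-\Gamma(Df_\epsilon)\det D^2f_\epsilon\to0$ in distributions. We conclude by \eqref{eq:graphlimit}.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

Let $H(y):=\cos y_1+\cos y_2+\cos(y_1+y_2)$, and call the three summands $c_1,c_2,c_3$. Then $\det D^2H=c_1c_2+c_1c_3+c_2c_3$. The mean of $c_1c_2c_3$ is $\frac14$, so the mean of $H\det D^2H$ is $\frac34$. With $A_j$ as in \S\ref{sec:examples}, put
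\[
\xi_j(x):=2^{-j}A_j(x)H(2^jx).
\]
For both families $\xi_j\to0$ in $C^1$ and $2^jA_j^3\rightharpoonup\mu$. Here $\mu=\chi^3$ in case (a), and $\mu=(\int\chi(t,x_2)^3dt)\,\delta_0(x_1)$ in case (b).

\begin{lemma}\label{lem:osc}
For $f\in C^\infty(\R^2)$ and $\psi\in C_c^\infty(B_1)$,
\[
\mathcal G_{f+\xi_j}[\psi]\to\mathcal G_f[\psi]+\frac14\int D\Gamma(Df)\cdot D\psi\,d\mu.
\]
For family (a), the convergence is uniform over $\|\psi\|_{C^2}\le1$.
\end{lemma}

\begin{proof}
Let $f^t:=f+t\xi_j$. Then $\partial_t(\Gamma(Df^t)\det D^2f^t)=\dv(\Gamma(Df^t)\cof D^2f^t\,D\xi_j)$. Two integrations by parts give
\[
\frac d{dt}\mathcal G_{f^t}[\psi]=\int\xi_j\Big(\Gamma(Df^t)\cof D^2f^t:D^2\psi+\det D^2f^t\;D\Gamma(Df^t)\cdot D\psi\Big)dx.
\]
By \eqref{eq:Aj}, $\|\xi_j\|_{L^3}\le C2^{-4j/3}$ and $D^2f^t=t2^jA_j(D^2H)(2^jx)+o(2^{2j/3})$ in $L^3(B_1)$. Hence, uniformly in $t\in[0,1]$, the integral equals
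\[
t^2\int2^jA_j^3\,(H\det D^2H)(2^jx)\,D\Gamma(Df)\cdot D\psi\,dx+o(1)\|\psi\|_{C^2}.
\]
One more integration by parts shows that the nonconstant Fourier modes of $H\det D^2H$ contribute $o(1)\|\psi\|_{C^2}$. The constant mode is $\frac34$, and $\int_0^1t^2dt=\frac13$. In case (a) we have $2^jA_j^3=\mu$ exactly, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss_sharp}]
Sufficiency of \eqref{eq:range2} follows from Lemma \ref{lem:embed}. If \eqref{eq:range2} fails, then either $sp<1$, or $p>3$ and $s\le\frac13$. In both cases we perturb the flat graph $f=x_1$. For this graph $\mathcal G_f=0$ and $\frac14D\Gamma(Df)=(-c,0)$, with $c=3\cdot2^{-9/2}$.

If $sp<1$, use family (b) with $0\le\chi\in C_c^\infty(B_1)$, $\chi\not\equiv0$. Then $\|\xi_j\|_{W^{1+s,p}}\le C2^{js}(j^62^{-j})^{1/p}\to0$, whereas $\mathcal G_{x_1+\xi_j}\to c\,\partial_1\mu\neq0$.

For the other case, use family (a). Given $k$, choose $\chi>0$ on $\overline{B_1}$ with $c\,\partial_1(\chi^3)=k$ there. Set
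\[
f_n:=x_1+n^{-1/3}\sum_{i=1}^n\xi_{j_i}.
\]
We choose $j_1<\dots<j_n$ successively, depending on $n$. At each step we apply Lemma \ref{lem:osc} to the previous partial sum, with $n^{-1/3}\chi$ in place of $\chi$. Taking the $j_i$ large, all partial sums stay within $1/n$ of $x_1$ in $C^1$, and the errors in the lemma total at most $\|\psi\|_{C^2}/n$. Then
\[
\Big|\mathcal G_{f_n}[\psi]+c\int\chi^3\,\partial_1\psi\,dx\Big|\le\frac Cn\|\psi\|_{C^2},
\]
so $\mathcal G_{f_n}\to k$ in $\mathcal D'(B_1)$. On the other hand,
\[
\frac{\|\Delta_yDf_n\|_{L^\infty}}{|y|^{1/3}}\le Cn^{-1/3}\sum_{i=1}^n\min\big((2^{j_i}|y|)^{-1/3},(2^{j_i}|y|)^{2/3}\big).
\]
The sum is bounded independently of $n$ and $y$, and its integral against $|y|^{-2}dy$ is at most $Cn$. Hence $[Df_n]_{W^{1/3,p}(B_1)}\le Cn^{1/p-1/3}$. So $f_n\to x_1$ in $C^1\cap W^{4/3,p}(B_1)$ for all $3<p\le\infty$, and therefore in $W^{1+s,p}(B_1)$ for $s\le\frac13$.
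\end{proof}

\appendix
\section{Smooth test functions do not give uniqueness below $\frac12$}\label{sec:riesz}

We show that Definition \ref{def:conn} cannot be reduced to the case $a=1$.

\begin{proposition}
Let $\frac13<\alpha<\frac12$. There are a $C^{0,\alpha}$ coframe on the Euclidean plane and a distributional $1$-form $\gamma$ such that, in the standard coordinates,
\[
\eta^1\wedge\gamma=\eta^2\wedge\gamma=0,\qquad d\gamma\neq0.
\]
The coefficients of $\gamma$ are derivatives of $C^{0,1/2}$ functions. Thus $\omega+\gamma\in W^{\alpha-1,\infty}$ solves \eqref{eq:cartan1} in distributions and violates \eqref{eq:cartan2}.
\end{proposition}

\begin{proof}
For $j\geq2$ let $\lambda_j:=2^{j!}$ and $a_j:=\lambda_j^{-\alpha}$. Define $c_j$ by
\begin{equation}\label{eq:meanzero}
\int_0^{2\pi}e^{ia_j\cos t}(1+ic_j\cos t)\,dt=0.
\end{equation}
Then $c_j$ is real and $0<c_j\le C\lambda_j^\alpha$. Put
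\[
Q_j:=\prod_{k=2}^je^{ia_k\cos(\lambda_kx_1)},\qquad R_j:=\prod_{k=2}^j\big(1+ic_k\cos(\lambda_kx_1)\big).
\]
Then $q:=\lim Q_j$ is in $C^{0,\alpha}$, and we take $\eta:=q(dx^1+i\,dx^2)$.

The $C^1$ norms of $Q_{j-1}$ and $R_{j-1}$ are at most $\lambda_j^{o(1)}$. The frequencies of $R_j-R_{j-1}$ have size between $\lambda_j/2$ and $2\lambda_j$, and the absolute values of its Fourier coefficients sum to at most $\lambda_j^{\alpha+o(1)}$. Since $\alpha<\frac12$, the Riesz products $R_j$ converge to a distribution $R$ which is the $x_1$-derivative of a $C^{0,1/2}$ function. Let
\[
\gamma:=\Real R\,dx^1+\Imag R\,dx^2.
\]
The Fourier series of $\Imag R$ contains $c_2\cos(\lambda_2x_1)$, so $d\gamma\neq0$. As $\gamma_\epsilon\wedge\eta=iqR_\epsilon\,dx^1\wedge dx^2$, it remains to prove that $qR_\epsilon\to0$ in distributions.

Let $\lambda_{j+1}^{-1/2}\le\epsilon\le\lambda_j^{-1/2}$ and $\kappa:=\int\rho(z)\cos(\epsilon\lambda_jz_1)\,dz$. The Fourier transform of $\rho$ decays rapidly, so $(R-R_j)_\epsilon\to0$ uniformly. Also $c_j\epsilon\|R_{j-1}\|_{C^1}\to0$ and $|q-Q_j|\le Ca_{j+1}$. It follows that, uniformly in $x$,
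\[
qR_\epsilon=Q_{j-1}R_{j-1}\,P(\lambda_jx_1)+o(1),\qquad P(t):=e^{ia_j\cos t}(1+i\kappa c_j\cos t).
\]
By \eqref{eq:meanzero}, the mean $\langle P\rangle$ equals $(1-\kappa)\langle e^{ia_j\cos t}\rangle$, so $|\langle P\rangle|\le2$. For $\psi\in C_c^\infty$, an integration by parts gives
\[
\int\psi\,Q_{j-1}R_{j-1}P(\lambda_jx_1)\,dx=\langle P\rangle\int\psi\,Q_{j-1}R_{j-1}\,dx+O(\lambda_j^{\alpha-1+o(1)}).
\]
The same formula with $\kappa=1$, for which $\langle P\rangle=0$, shows that $\int\psi\,Q_jR_j\,dx\to0$. Hence the right side tends to zero, and so does $\int\psi\,qR_\epsilon\,dx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} E. Baer and D. Jerison, Optimal function spaces for continuity of the Hessian determinant as a distribution, \emph{J. Funct. Anal.} 269 (2015).

\bibitem{Brezis} H. Brezis, New questions related to the topological degree, in \emph{The Unity of Mathematics}, Progr. Math. 244, Birkh\"auser, 2006.

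\bibitem{BM} H. Brezis and P. Mironescu, \emph{Sobolev Maps to the Circle}, Birkh\"auser, 2021.

\bibitem{BMP} H. Brezis, P. Mironescu and A. C. Ponce, $W^{1,1}$-maps with values into $S^1$, \emph{Contemp. Math.} 368 (2005).

\bibitem{BN} H. Brezis and H.-M. Nguyen, The Jacobian determinant revisited, \emph{Invent. Math.} 185 (2011).

\bibitem{CHI} W. Cao, J. Hirsch and D. Inauen, Isometric immersions and weak solutions to the Darboux equation, arXiv:2508.05230.

\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008).

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings, in \emph{Nonlinear Partial Differential Equations}, Abel Symp. 7, Springer, 2012.

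\bibitem{DI} C. De Lellis and R. Ignat, A regularizing property of the 2D-eikonal equation, \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000).

\bibitem{ER} M. Errami and F. Russo, $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes, \emph{Stochastic Process. Appl.} 104 (2003).

\bibitem{Eyink} G. L. Eyink, Energy dissipation without viscosity in ideal hydrodynamics I, \emph{Phys. D} 78 (1994).

\bibitem{Kahane} J.-P. Kahane, Winding numbers and Fourier series, \emph{Proc. Steklov Inst. Math.} 273 (2011).

\bibitem{LPS} S. Li, M. R. Pakzad and A. Schikorra, Fractional Sobolev isometric immersions of planar domains, arXiv:2103.01723.

\bibitem{NN} I. Newell and L. Nguyen, Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity, arXiv:2607.02412.

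\bibitem{Ober} M. Oberguggenberger, \emph{Multiplication of Distributions and Applications to Partial Differential Equations}, Longman, 1992.

\bibitem{Pakzad} M. R. Pakzad, Convexity of weakly regular surfaces of distributional nonnegative intrinsic curvature, \emph{J. Funct. Anal.} (2024).

\end{thebibliography}

\end{document}
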